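\documentclass[reqno]{amsart}
\usepackage{amssymb,amsmath}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{{\mathbb R}}
\newcommand{\I}{\mathrm{i}}
\newcommand{\E}{\mathrm{e}}
\newcommand{\id}{\mathbf{1}}
\newcommand{\les}{\lesssim}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\numberwithin{equation}{section}

\begin{document}

\title[Uniform Strichartz Estimates]{Uniform Strichartz Estimates for Spherical Schr\"odinger Equations with Repulsive Potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove global Strichartz estimates for $-\Delta+q(|x|)$ in $\R^n$, $n\ge2$, for arbitrary $L^2$ data and every convex potential $q$ tending to zero, with a constant independent of $q$. Nothing is assumed about the size of $q$, its rate of decay, or its singularity at the origin. The endpoint is included for $n\ge4$, and under an additional condition for $n=3$. Convexity can be relaxed to a one-sided growth condition on the force, an integrated form of which is necessary for uniformity in the coupling constant. Repulsion alone is not sufficient.
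\end{abstract}

\maketitle

\section{Introduction}

We study the Schr\"odinger equation
\begin{equation}\label{Schr}
\I\dot u=Hu,\qquad H=-\Delta+q(|x|),\qquad (t,x)\in\R\times\R^n,\quad n\ge2.
\end{equation}
Expansion in spherical harmonics splits $H$ into the half-line operators
\[
H_\nu=-\frac{d^2}{dr^2}+\frac{\nu^2-1/4}{r^2}+q(r),\qquad \nu\in\frac{n-2}2+\mathbb N_0,
\]
with angular momentum $l=\nu-\frac12$. Dispersive decay for $H_\nu$ was proved by Kostenko, Teschl and Toloza \cite{KTT} for $\nu>0$, and by Holzleitner, Kostenko and Teschl \cite{HKT} in the critical case $\nu=0$. These results treat one $\nu$ at a time and require a short range potential without a zero resonance. Our aim is an estimate for the full equation \eqref{Schr} in which the potential is in no sense a perturbation.

We consider repulsive potentials whose force $f\colon(0,\infty)\to[0,\infty]$ is integrable at infinity and satisfies, for some $K\ge0$,
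\begin{equation}\label{hyp}
q(r)=\int_r^\infty f(s)\,ds,\qquad r^{-K}f(r)\ \text{is nonincreasing}.
\end{equation}
For $K=0$ this says that $q$ is convex and tends to zero. The operator $H$ is defined by the form $\int(|\nabla u|^2+q|u|^2)dx$ and acts in $L^2(\{q<\infty\})$, so a hard core is allowed. A pair $(a,b)$ is \emph{admissible} if $2\le a\le\infty$, $2\le b<\infty$ and $\frac2a+\frac nb=\frac n2$.

\begin{theorem}\label{Main}
Assume \eqref{hyp} and let $(a,b)$ be admissible with $(n,a)\ne(3,2)$. Then
\begin{equation}\label{Str}
\|\E^{-\I tH}u_0\|_{L^a(\R;L^b(\R^n))}\le C\|u_0\|_{L^2}
\end{equation}
for all $u_0$, where $C$ depends only on $n$, $a$ and $K$. For $(n,a)=(3,2)$ the same holds, with $C=C(K,K_1)$, if in addition
\begin{equation}\label{hyp2}
f(r)f(s)\le K_1f(\sqrt{rs})^2,\qquad r\le s\le2r,
\end{equation}
for some $K_1\ge1$ (with $0\cdot\infty=0$).
\end{theorem}

Thus a single constant serves for $cr^{-\mu}$, for the Yukawa potentials $c\E^{-\mu r}/r$, for the Gaussians $c\E^{-\mu r^2}$, for $c/\log(2+r)$, and for the hard sphere, whatever the values of $c,\mu>0$. All these examples satisfy \eqref{hyp2}. We do not know whether \eqref{hyp2} can be omitted.

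Since the coupling constant plays no role, \eqref{Str} is also a semiclassical estimate which is global in time. By the Christ--Kiselev lemma and the usual contraction argument, it gives small data scattering for the mass-critical nonlinear equation, with a smallness threshold independent of $q$.

Condition \eqref{hyp} implies $q(2r)-q(4r)\le2^{K+1}(q(r)-q(2r))$. An inequality of this type cannot be avoided.

\begin{theorem}\label{Conv}
Let $(a,b)$ be admissible with $a<\infty$.

\emph{(i)} Let $q\colon(0,\infty)\to[0,\infty)$ be continuous and nonincreasing. If \eqref{Str} holds for radial data and all potentials $cq$, $c>0$, with one constant, then there is $C'$ such that
\[
q(2r)-q(4r)\le C'\big(q(r)-q(2r)\big),\qquad r>0.
\]

\emph{(ii)} Let $\varrho\ge1$ be any function with $\varrho(r)\to\infty$ as $r\to\infty$. There is a smooth nonincreasing $q$, constant near $0$, with $0<q(r)\le\varrho(r)r^{-2}$, for which \eqref{Str} fails even for radial data.
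\end{theorem}

Global Strichartz estimates are well understood for potentials decaying like $|x|^{-2}$ or faster, see \cite{RS,BPST} and the references there. For slower decay, Goldberg, Vega and Visciglia \cite{GVV} found repulsive counterexamples, which are not radial. Banica and Duyckaerts \cite{BD} pointed out that the radial case was open. Mizutani \cite{Miz} then proved the estimates for smooth potentials, not necessarily radial, which obey symbol bounds and for which $V$ and $-x\cdot\nabla V$ are comparable to $|x|^{-\mu}$ at infinity, where $V>0$ and $0<\mu<2$. He also treated $c|x|^{-\mu}$ for $n\ge3$. His constants depend on the potential. Pointwise decay for potentials of Coulomb type is studied in \cite{BTVZ,GJZ,HT}. For the hard sphere, the nonendpoint estimates are due to Ivanovici \cite{Iva}. In that example the $L^1\to L^\infty$ estimate is false if $n\ge4$ \cite{IL}, so Theorem~\ref{Main} has no pointwise counterpart.

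Our proof regards $r$ as the evolution variable, an idea used in one dimension by Burq and Planchon \cite{BP}. The radial action is a strictly concave function of energy and angular momentum, however rough $q$ may be, and this produces dispersion. We decompose dyadically in the radial momentum, as is done near glancing rays in \cite{SS,Bla}, and apply the theorem of Keel and Tao \cite{KT} to each piece. The main difficulty is to sum the pieces without a logarithmic loss. For this we show that pieces with very different actions are almost orthogonal.

Section~\ref{sec:sol} contains estimates for the regular solution which are uniform in $q$, the energy and the angular momentum. Theorem~\ref{Main} is proved in Section~\ref{sec:str} and Theorem~\ref{Conv} in Section~\ref{sec:conv}. The two appendices collect what we need from harmonic analysis and about spherical harmonics.

\section{Properties of solutions}\label{sec:sol}

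In this section and the next, the constants in $\les$ and $\approx$ depend only on $n,a,K,K_1$ and on fixed cutoff functions. We may assume $a<\infty$. Put $X=L^a_tL^b_x$ and $X'=L^{a'}_tL^{b'}_x$. Since $a,b\ge2$, Minkowski's inequality gives
\begin{equation}\label{Mink}
\Big\|\Big(\sum|u_j|^2\Big)^{1/2}\Big\|_X^2\le\sum\|u_j\|_X^2,\qquad
\sum\|u_j\|_{X'}^2\le\Big\|\Big(\sum|u_j|^2\Big)^{1/2}\Big\|_{X'}^2.
\end{equation}

\subsection{The eigenfunction expansion}

Let $h_j(r)=\min(r^{-K}f(r),j)\id_{(0,j)}(r)$ and
\[
f_j(r)=r^K\int h_j(r\E^{s/j})\varphi(s)\,ds,
\]
where $\varphi$ is a smooth log-concave probability density supported in $[0,1]$. The $f_j$ satisfy \eqref{hyp} and increase to $f$ almost everywhere. If $f$ satisfies \eqref{hyp2}, then by the Pr\'ekopa--Leindler inequality so does $f_j$, for $j\ge4$ and $r\le s\le\frac32r$. Only this range will be used. By monotone convergence of forms \cite{Sim}, the corresponding unitary groups converge strongly on $L^2(\{q<\infty\})$. By Fatou's lemma \emph{we may therefore assume that $q$ is bounded, smooth on $(0,\infty)$, and zero for large $r$}.

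For $E>0$ put $Q_0=E-q-\nu^2r^{-2}$. Let $\phi(r,E,\nu)$ be the real solution of
\begin{equation}\label{ODE}
\phi''+\big(Q_0+\tfrac14r^{-2}\big)\phi=0
\end{equation}
which behaves like a positive multiple of $r^{\nu+1/2}$ at zero and like $E^{-1/4}\sin(\sqrt Er+\text{const})$ at infinity. Let $\Pi_\nu$ be the projection onto spherical harmonics of degree $\nu-\frac{n-2}2$. For a symbol $m(r,E,\nu)$ and $g\in L^2(\R\times S^{n-1})$ set
\[
U[m]g(t,r\omega)=r^{-\frac{n-1}2}\sum_\nu\int\E^{-\I Et}m(r,E,\nu)\,\Pi_\nu g(E,\omega)\,dE.
\]
Functions of $(E,\nu)$ act on $g$ as multipliers. The classical eigenfunction expansion reads $\E^{-\I tH}u_0=\pi^{-1/2}U[\phi]g$, where $g$ is supported in $E>0$ and $\|g\|=\|u_0\|$. So we have to prove
\begin{equation}\label{goal}
\|U[\phi]g\|_X\les\|g\|.
\end{equation}

We may take $g$ compactly supported in $E$. We also restrict $\omega$ throughout to a fixed cap of diameter at most $1$. By Lemma~\ref{lem:LPS} we may further assume that either $g$ is supported in $N/2\le\nu\le2N$ for some $N\ge1$, or $n=2$ and $g$ is supported at $\nu=0$. We call the latter the \emph{critical case}.

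In the critical case we put $N=1$ and use the value $\nu=1$ in all auxiliary quantities below. Only $\phi$ and $Q_0$ keep the true value $\nu=0$.

\subsection{Local length scales}

For $E>0$ and $N/4\le\nu\le4N$ put
\[
Q(r)=E-q(r)-\nu^2r^{-2},\qquad F(r)=f(r)+2N^2r^{-3}.
\]
Thus $Q=Q_0$, except in the critical case, where $Q=Q_0-r^{-2}$. We have
\begin{equation}\label{Fmon}
Q'\approx F,\qquad F(s)\le(s/r)^KF(r)\quad\text{for }s\ge r.
\end{equation}
The function $Q$ has exactly one zero $r_0=r_0(E,\nu)$, the turning point. For $r>r_0$ let
\[
p=\sqrt Q,\qquad d=r-r_0,\qquad S=\int_{r_0}^rp(s)\,ds.
\]
For $P>0$ define
\[
\ell(r,P)=\max\Big\{h\le r/2:\ \int_{r-h}^rF\le P^2\Big\},
\]
and let $\delta(r)\le r/2$ be the unique solution of $\ell(r,1/\delta)=\delta$. These two lengths do not depend on $(E,\nu)$. Note that $P\delta(r)\ge1$ is equivalent to $P\ell(r,P)\ge1$.

\begin{lemma}\label{lem:len}
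The functions $\ell(\cdot,P)$ and $\delta$ are Lipschitz with constant $2^K$. For $\lambda\ge1$,
\begin{equation}\label{ell}
\ell(r,P)\le\ell(r,\lambda P)\le2^K\lambda^2\ell(r,P),\qquad F(r)\ell(r,P)\le2^KP^2.
\end{equation}
In particular $F\les\delta^{-3}$. For $r>r_0$ we have $d\approx\ell(r,p)$ and $Q'\les Q/d$, so $p$ grows by at most a constant factor when $d$ doubles. Finally,
\begin{equation}\label{conc}
Q(r)/d(r)\les Q(r')/d(r'),\qquad r_0<r'\le r\le2r_0.
\end{equation}
\end{lemma}

\begin{proof}
Where $\ell<r/2$ we have $\partial_r\ell=1-F(r)/F(r-\ell)\in[1-2^K,1]$. If $\delta(r)>\delta(s)=1/P$, then $\delta(r)-\delta(s)\le\ell(r,P)-\ell(s,P)$. This proves the Lipschitz bounds.

By \eqref{Fmon}, $F\ge2^{-K}F(r)$ on $[r/2,r]$. If $\ell<r/2$, then also $F\ge2^{-K}P^2/\ell$ on $[r/2,r-\ell]$. This gives \eqref{ell}.

If $P^2=\int_{r_0}^rF$, then $P\approx p(r)$ and $\ell(r,P)=\min(d,r/2)\approx d$. Hence $d\approx\ell(r,p)$ and $Q'\les Q/d$. Since $Q/d$ is the mean of $Q'$ over $[r_0,r]$, \eqref{conc} follows from \eqref{Fmon}.
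\end{proof}

\subsection{The regular solution}

By \eqref{hyp} we have $f'\le Kf/r$, hence $|f'|\le2Kf/r-f'$ and $|Q''|\les2KF/r-F'$. Put
\[
G_P=P^{-1}r^{-2}+P^{-5}F^2+P^{-3}(2KF/r-F').
\]
Then \eqref{Fmon} and \eqref{ell} show that
\begin{equation}\label{Gint}
\int_r^{r+h}G_P\les\frac1{P\ell(r,P)}\qquad\text{if }h\les\ell(r,P).
\end{equation}
We begin with the Liouville--Green approximation (cf.\ \cite[Chapter 6]{Olv}).

\begin{lemma}\label{lem:WKB}
For $r>r_0$ we can write $\phi=2\re(c\,p^{-1/2}\E^{\I S})$, where $c(r)$ has a limit $c_\infty$ of modulus $\frac12$ as $r\to\infty$. In the region $dp\gtrsim1$,
\[
|c-c_\infty|\les(dp)^{-1},\qquad|c'(r)|\les G_{p(r)}(r).
\]
\end{lemma}

\begin{proof}
The function $y=p^{-1/2}\E^{\I S}$ satisfies
\[
y''+Qy=\Big(\frac{5Q'^2}{16Q^2}-\frac{Q''}{4Q}\Big)y,\qquad \bar yy'-\bar y'y=2\I.
\]
Put $c=(\bar y\phi'-\bar y'\phi)/(2\I)$. Then $\phi=2\re(cy)$ and $\phi'=2\re(cy')$, and \eqref{ODE} gives $|c'|\les G_p|c|$. Summing \eqref{Gint} over the intervals on which $d$ doubles, we get $\int_r^\infty G_{p(s)}(s)ds\les(dp)^{-1}$. The claim follows from Gronwall's inequality and the normalization of $\phi$.
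\end{proof}

Near the turning point and to its left we use a Hardy inequality of Fefferman--Phong type, with $\delta$ in the role of Shen's critical radius \cite{Shen}. Let $\mathcal N=\{r:Q\delta^2\le10\}$. Put $\mathcal N'=\mathcal N\cap\{\delta\le r/4\}$ in the critical case and $\mathcal N'=\mathcal N$ otherwise.

\begin{lemma}\label{lem:Hardy}
We have
\[
\int_{\mathcal N}|Q_0|\phi^2\,dr+\int_{\mathcal N'}\delta^{-2}\phi^2\,dr\les1.
\]
In the critical case, moreover, $|\phi|\les\sqrt r$ on $\mathcal N$.
\end{lemma}

\begin{proof}
If $r\in\mathcal N$ and $r>r_0$, then $d\approx\ell(r,p)\les\delta$, so $dp\le C_1$ for a constant $C_1\ge1$. Hence $\mathcal N\subset(0,r_1]$, where $r_1=r_0+d_1$ is the point at which $dp=C_1$. Since $Q\ge\nu^2(r_0^{-2}-r^{-2})$, we have $d_1\les r_0$. Thus the coefficient in \eqref{ODE} is $O(d_1^{-2})$ on $[r_0,r_1]$. The preceding proof gives
\[
|\phi|\les d_1^{1/2},\qquad|\phi'|\les d_1^{-1/2}
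\]
at $r_1$, and Gronwall's inequality extends these bounds to $[r_0,r_1]$.

The function $v=r^{-1/2}\phi$ solves $(rv')'+rQ_0v=0$, and $rv'\to0$ at zero. Therefore
\[
\int_0^{r_0}(rv'^2-Q_0\phi^2)\,dr=r_0v(r_0)v'(r_0)\les1.
\]
Outside the critical case, $Q_0\le0$ on $(0,r_0)$. In the critical case $Q_0\le r_0^{-2}$ there, so by Sturm comparison $v(r)/J_0(r/r_0)$ is positive and nondecreasing on $(0,r_0]$. This gives $|v|\les1$ on $(0,r_1]$ and $\int_0^{r_0}(Q_0)_+\phi^2\les1$. In both cases we conclude that
\[
h=\id_{(0,r_1)}\big(r^{1/2}|v'|+|Q_0|^{1/2}|\phi|\big)\quad\text{satisfies}\quad\|h\|_{L^2}\les1.
\]

Let $r\in\mathcal N'$ and $\delta=\delta(r)$. We claim that $Q_0(r)-Q_0(r-\delta)\gtrsim\delta^{-2}$. If $\delta=r/2$, the centrifugal term alone gives this. Otherwise $\int_{r-\delta}^rF=\delta^{-2}$, and in the critical case the term $2r^{-3}$ contributes at most $\delta^{-2}/9$ to this integral.

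Since $Q_0$ is nondecreasing, either $Q_0(r)\gtrsim\delta^{-2}$, or $-Q_0\gtrsim\delta^{-2}$ on $[r-\frac32\delta,r-\delta]$. In the first case $|\phi(r)|/\delta\les h(r)$. In the second we compare $v(r)$ with the mean of $v$ over that interval and get
\[
\frac{|\phi(r)|}\delta\les\frac1\delta\int_{r-3\delta/2}^rh.
\]
The Hardy--Littlewood maximal theorem finishes the proof.
\end{proof}

\section{Strichartz estimates}\label{sec:str}

Fix a smooth real $\eta$ supported in $[\frac14,4]$ and equal to $1$ on $[\frac12,2]$. For a smooth real $\chi$ supported in $[\frac14,2]$ consider the model symbols
\begin{equation}\label{model}
m_P=P^{-1/2}\chi(Q/P^2)\,\eta(\nu/N)\,\E^{\I S}.
\end{equation}
Estimates for symbols which do not involve $\phi$ need no separate proof in the critical case, because multiplying $g$ by $\E^{\I\arg\omega}$ reduces them to $\nu=1$.

\subsection{A kernel estimate}

Let $r'\le r$, and let $k$ be the kernel of $U[m_P]U[m_{P'}]^*$ at the points $(t,r\omega)$ and $(0,r'\omega')$. Put $\bar p(s)=(P'^2+\int_{r'}^sF)^{1/2}$ and
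\[
\bar T=\int_{r'}^r\frac{ds}{\bar p},\qquad\bar A=\int_{r'}^r\frac{ds}{\bar p^3},\qquad\bar B=\int_{r'}^r\frac{ds}{s^2\bar p},\qquad Y=1+P'^2(\bar T+|t|).
\]

\begin{lemma}\label{lem:ker}
Suppose that $F(r')\les P'^3$, and that \emph{(A)} $r\le2r'$ or \emph{(B)} $N\les r'P'$. Then for every $M\ge1$,
\[
|k|\les_M\mathcal K\,\id_{\{t\approx\bar T\}}+\mathcal R(t),
\]
where
\[
\mathcal K=(PP'\bar A)^{-\frac12}(rr'\bar B)^{-\frac{n-1}2},\qquad
\mathcal R(t)=P'\Big(\frac{P'}P\Big)^{\frac12}\Big(\frac{r'}{r|t|}\Big)^{\frac{n-1}2}Y^{-M}.
\]
Moreover, $\mathcal R(t)\les\mathcal K$ for $t\approx\bar T$.
\end{lemma}

\begin{proof}
The last claim follows from $\bar A\le\bar T/P'^2$ and $\bar B\le\bar T/r'^2$.

\emph{Step (i): Integration by parts.} Let $\theta\le1$ be the angle between $\omega$ and $\omega'$, and $Z=N^{n-2}(1+N\theta)^{-\frac{n-2}2}$. Put $\kappa=r'^{-2}$ in case (A) and $\kappa=0$ in case (B), and use the variables $z=E-\kappa\nu^2$ and $\nu$. By \eqref{zonal} and Poisson summation,
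\[
|k|\les(rr')^{-\frac{n-1}2}(PP')^{-\frac12}\,Z\sum_{\vartheta\in\pm\theta+2\pi\mathbb Z}\Big|\iint\E^{\I\Psi}b_\pm\,dz\,d\nu\Big|,
\]
where
\[
\Psi=\int_{r'}^rp\,ds-Et+\vartheta\nu,\qquad
b_\pm=\frac{z_\pm(\nu,\theta)}Z\,\eta\Big(\frac\nu N\Big)^2\chi\Big(\frac{Q(r)}{P^2}\Big)\chi\Big(\frac{Q(r')}{P'^2}\Big).
\]
Let $\Sigma$ be the support of the three cutoffs. On $\Sigma$ we have $P\approx\bar p(r)$ and, for $r'\le s\le r$,
\[
Q(s)=z-q(s)+(\kappa-s^{-2})\nu^2\approx\bar p(s)^2,\qquad N^2|\kappa-s^{-2}|\les\bar p(s)^2.
\]
Hence $|\partial_z^i\partial_\nu^jb_\pm|\les P'^{-2i}N^{-j}$. Let $B_0=\int_{r'}^r|\kappa-s^{-2}|\bar p^{-1}ds\les\bar B$. Differentiating under the integral, and using Cauchy--Schwarz for the mixed derivative, we find
\[
|\Psi_{zz}|\les\bar A,\qquad|\Psi_{z\nu}|\les(\bar AB_0)^{1/2},\qquad|\Psi_{\nu\nu}|\les B_0+\kappa|t|.
\]
Each further derivative in $z$ or $\nu$ multiplies these bounds by $P'^{-2}$ or $N^{-1}$, respectively. Put
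\[
h_1=(P'^{-4}+\bar A)^{-1/2},\qquad h_2=(N^{-2}+B_0+\kappa|t|)^{-1/2}.
\]
In the variables $(z/h_1,\nu/h_2)$, all derivatives of $b_\pm$ are bounded, and so are those of $\Psi$ of order at least two. We integrate by parts in these variables with the operator $(1+|\nabla\Psi|^2)^{-1}(1-\I\nabla\Psi\cdot\nabla)$. For any $M_1$ this gives $|k|\les(rr')^{-\frac{n-1}2}(PP')^{-\frac12}\mathcal J(\Sigma)$, where
\[
\mathcal J(\Sigma)=Z\sum_\vartheta\iint_\Sigma(1+h_1|T-t|)^{-M_1}(1+h_2|\vartheta-\Theta|)^{-M_1}dz\,d\nu
\]
and
\[
T=\frac12\int_{r'}^r\frac{ds}p,\qquad B=\int_{r'}^r\frac{ds}{s^2p},\qquad\Theta=\nu\big(B+2\kappa(t-T)\big).
\]

If $|\Theta|\le\pi$ and $|\Theta|\approx N\beta$ for some $\beta>0$, then
\begin{equation}\label{Zbd}
Z\les\beta^{-\frac{n-2}2}\big(1+\beta^{-\frac12}|\vartheta-\Theta|\big)^{n-2}.
\end{equation}
This is clear if $\theta\ge|\Theta|/2$. Otherwise it follows from $|\vartheta-\Theta|\ge|\Theta|/2$.

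\emph{Step (ii): The stationary region.} Let $\Sigma_1=\Sigma\cap\{|t-T|\le T/8\}$ if $P'(r-r')\ge1$, and $\Sigma_1=\emptyset$ otherwise. Suppose that $\Sigma_1$ is not empty. Then $t\approx\bar T$ and $h_2^{-2}\approx N^{-2}+\bar B$. The hypothesis on $F(r')$ implies $1/P'\les r'$ and $\bar p\approx P'$ on $[r',r'+1/P']$. Hence $\bar A\gtrsim P'^{-4}$ and $h_1\approx\bar A^{-1/2}$.

From $Q(s)\ge\nu^2(r'^{-2}-s^{-2})$ we get $\nu B\le\pi/2$. Moreover,
\begin{equation}\label{Bt}
2\kappa|t-T|\le T/r^2\le B/2\qquad\text{whenever }|t-T|\le T/8.
\end{equation}
Thus $0<\Theta<\pi$, $\Theta\approx N\bar B$ and $h_2\gtrsim1$. In particular, the sum over $\vartheta$ costs only two powers of $1+h_2|\vartheta-\Theta|$.

We change variables to $(T,\Theta)$. On the domain $\{Q(r')>0,\ \nu>0\}$, the function $T$ is strictly decreasing in $E$, and $|\partial_zT|\approx\bar A$ on $\Sigma$. For fixed $\nu$ its range is an interval $(0,T_*(\nu))$, where $T_*$ is decreasing. Hence each level set of $T$ is a graph $E=E(\nu)$ over an interval. Along this graph $\int p^{-3}(E'-2\nu s^{-2})ds=0$, and so
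\[
\frac{dB}{d\nu}=\frac1{4\nu}\int_{r'}^rp^{-3}(E'-2\nu s^{-2})^2ds\ge0.
\]
By \eqref{Bt}, $d\Theta/d\nu\ge B/2$ along the whole graph. So the change of variables is injective on $\Sigma_1$, with Jacobian $\gtrsim\bar A\bar B$.

If $N^2\bar B\ge1$, this and \eqref{Zbd} with $\beta=\bar B$ give
\[
\mathcal J(\Sigma_1)\les\bar A^{-\frac12}\bar B^{-\frac{n-1}2}.
\]
If $N^2\bar B<1$, integrating first in $z$ gives the smaller bound $\bar A^{-1/2}N^{n-1}$. This accounts for the term $\mathcal K$.

\emph{Step (iii): The remaining region.} On $\Sigma_2=\Sigma\setminus\Sigma_1$ we have $1+P'^2|T-t|\gtrsim Y$. Since $h_1\ge P'^2Y^{-1/2}$, it follows that $1+h_1|T-t|\gtrsim Y^{1/2}$. With $\sigma=|t|/r'^2$, we have to show that
\begin{equation}\label{J2}
\mathcal J(\Sigma_2)\les P'^2\sigma^{-\frac{n-1}2}Y^{-M}.
\end{equation}
First note that $N^2B_0\les Y^3$. In case (B) this is clear. In case (A) it follows from $N^2B_0\le\bar p(r)^2\bar T$ and $\bar p(r)\les P'+F(r')\bar T\les P'Y$.

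Let $C_2$ be a large constant. If $N^2\sigma\le C_2Y^6$, as always happens in case (B), then $h_2\gtrsim Y^{-3}$. Hence $\mathcal J(\Sigma_2)\les N^{n-1}P'^2Y^{3-M_1/2}$, which gives \eqref{J2} for large $M_1$.

Otherwise we are in case (A), $h_2\approx\sigma^{-1/2}$, and
\[
h_2|\Theta-2\kappa t\nu|\les\sigma^{-1/2}NB_0\les1.
\]
So we may replace $\Theta$ by $2\kappa t\nu$. Since $(N\sigma)^2N^2\sigma\le F(r')^2|t|^3\les Y^3$, we have $|2\kappa t\nu|\le\pi$ if $C_2$ is large. Now apply \eqref{Zbd} with $\beta=\sigma$. The $z$-integral contributes $P'^2$ and the $\nu$-integral $\sigma^{-1/2}$, which proves \eqref{J2}.
\end{proof}

\subsection{Tiles and almost orthogonality}

Let $\epsilon>0$ be a small constant depending on $K$. For each $P\in2^{\mathbb Z}$ we partition $(0,\infty)$ into intervals $I=[r_I,r_I+\epsilon\ell(r_I,P))$. We call $\alpha=(I,P)$ a \emph{tile} if $P\delta\ge1$ somewhere on $I$. Put
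\[
\ell_\alpha=\ell(r_I,P),\qquad U_\alpha=\id_I(r)U[m_P].
\]
The \emph{level} of $\alpha$ is the integer $i\ge0$ with $2^{i-1}\le P\ell_\alpha<2^i$. Let $\Omega_\alpha$ be the set of $(E,\nu)$ such that $N/4\le\nu\le4N$ and $\frac14\le Q/P^2\le2$ somewhere on $I$. By Lemma~\ref{lem:len}, everywhere on $I$ and for all $(E,\nu)\in\Omega_\alpha$,
\begin{equation}\label{tile}
F\les P^2/\ell_\alpha\les P^3,\qquad p\approx P,\qquad d\approx\ell_\alpha\approx|I|.
\end{equation}

\begin{lemma}\label{lem:tile}
Every tile satisfies $\|U_\alpha g\|_X\les\|\id_{\Omega_\alpha}g\|$ for all admissible pairs. For the tiles of a given level, both the intervals $I$ and the sets $\Omega_\alpha$ have bounded overlap. Consequently,
\begin{equation}\label{level}
\Big\|\sum_{\alpha\text{ of level }i}|U_\alpha g|\Big\|_X\les\|g\|.
\end{equation}
\end{lemma}

\begin{proof}
For $r,r'\in I$ and $P'=P$ we have $P^2\bar A\approx rr'\bar B\approx\bar T$. So Lemma~\ref{lem:ker} gives $|k|\les|t|^{-n/2}$. For fixed $\nu$, two integrations by parts give
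\[
\Big|\int m_P(r)\overline{m_P(r')}\,dE\Big|\les P(1+P|r-r'|)^{-2}.
\]
By Schur's test, $U_\alpha$ is bounded into $L^\infty_tL^2_x$. The first claim now follows from Lemma~\ref{lem:KT}.

Since $\ell(r,P)$ is nondecreasing in $P$, the relation $P\ell(r,P)\approx2^i$ determines $P$ up to a constant factor. So the intervals have bounded overlap. For fixed $(E,\nu)$ both $d$ and $p$ are increasing, so each is comparable to a constant on $\{r:dp\approx2^i\}$. By \eqref{tile}, only boundedly many $\Omega_\alpha$ contain $(E,\nu)$. Finally, \eqref{level} follows from \eqref{Mink}.
\end{proof}

The following estimate is the heart of the proof.

\begin{theorem}\label{thm:sq}
Under the assumptions of Theorem~\ref{Main},
\[
\Big\|\Big(\sum_\alpha|U_\alpha g|^2\Big)^{1/2}\Big\|_X\les\|g\|.
\]
\end{theorem}

\begin{proof}
\emph{Step (i): Reduction to two levels.} Call a tile \emph{inner} if $\ell_\alpha\le\epsilon r_I$, and \emph{outer} otherwise. By \eqref{tile}, $r\le\frac32r_0$ on an inner tile, while $d\approx r$ and $N\les rP$ on an outer tile.

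We split the tiles into boundedly many families, each consisting only of inner or only of outer tiles. Using residue classes of $\log_2P$, we arrange that within a family the intervals of a given level are disjoint. Fix a family, and let $U_i$ be the sum of its $U_\alpha$ of level $i$. We shall prove that, for some $\gamma>0$,
\begin{equation}\label{ao}
\|U_iU_{i'}^*\|_{X'\to X}\les2^{-\gamma|i-i'|}.
\end{equation}
This implies $\|\sum U_i^*w_i\|^2\les\sum\|w_i\|^2_{X'}$. By duality $\sum\|U_ig\|_X^2\les\|g\|^2$, and the theorem follows from \eqref{Mink}.

By Lemma~\ref{lem:tile}, \eqref{ao} holds with $\gamma=0$ for every admissible pair. By interpolation it is therefore enough to treat $a=b=\frac{2(n+2)}n$ and the endpoint $a=2$. We may assume that $\Lambda=2^{i-i'}$ is large.

Let $\alpha=(I,P)$ and $\alpha'=(I',P')$ have levels $i$ and $i'$. Write $\alpha'\prec\alpha$ if $\Omega_\alpha\cap\Omega_{\alpha'}\ne\emptyset$. Otherwise $U_\alpha U_{\alpha'}^*=0$. For $\alpha'\prec\alpha$ fix $(E,\nu)$ in the intersection and abbreviate $\ell=\ell_\alpha$, $\ell'=\ell_{\alpha'}$. By Lemma~\ref{lem:len} and \eqref{tile},
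\[
d(r)\ge4d(r')\quad(r\in I,\ r'\in I'),\qquad\Lambda^{-1}P\les P'\les P.
\]

On $\Omega_{\alpha'}$ and for $r\ge r_{I'}$ we have $p^2\approx P'^2+\int_{r_{I'}}^rF$ and $d\approx\ell'+r-r_{I'}$. These expressions do not depend on $(E,\nu)$. So the counting argument of Lemma~\ref{lem:tile} shows that each $\alpha'$ precedes only boundedly many $\alpha$ of level $i$.

By both inequalities in \eqref{Mink}, it thus suffices to estimate $U_\alpha\sum_{\alpha'\prec\alpha}U_{\alpha'}^*$ for a single $\alpha$. At the cost of a factor $\log\Lambda$ we may also fix $P'$. For outer tiles this leaves boundedly many $\alpha'$, and we take them one at a time. Call the resulting operator $W$. It remains to bound its norm by a negative power of $\Lambda$.

\emph{Step (ii): Geometry.} Put $\tau=\ell/P$, $\tau'=\ell'/P'$ and $\mu=\sqrt{\tau\tau'}$. Up to constants, these are the same for all $\alpha'$ in $W$. For $r\in I$ and $r'\in I'$ we have $\bar p\approx p$ on $[r',r]$. The two ends of this interval give $\bar T\gtrsim\tau+\tau'$ and
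\begin{equation}\label{Alow}
PP'\bar A\gtrsim\tau P'/P+\tau'P/P'\ge\mu.
\end{equation}

For inner tiles we are in case (A) of Lemma~\ref{lem:ker}, and we put $L=\tau$. From \eqref{conc} we get $\bar T\approx rr'\bar B\approx\tau$ and $P/P'\les(\ell/\ell')^{1/2}$. The latter implies $\tau/\tau'\gtrsim(\ell/\ell')^{1/2}\gtrsim\Lambda^{1/3}$.

For outer tiles we are in case (B), and we put $L=r_I/P'$. Here $\bar T$ is comparable to a constant on $I\times I'$, $\bar B\gtrsim(r'P')^{-1}$ and $L/\mu\approx\Lambda^{1/2}$. By Cauchy--Schwarz,
\begin{equation}\label{CS}
\bar T^2\le\bar A\int_{r'}^r\bar p\,ds\les PP'\bar A\,L.
\end{equation}
In both cases
\begin{equation}\label{Llow}
rr'\bar B\gtrsim L\gtrsim\Lambda^{1/6}\mu.
\end{equation}

\emph{Step (iii): Interpolation.} The operator $W$ is a convolution in time with operators $W(t)$, and $\|W(t)\|_{L^2\to L^2}\les1$ by Lemma~\ref{lem:tile}. By Plancherel's theorem, $\|U[m]g\|_{L^2_{t,x}}^2\les\sup_{E,\nu}\int|m|^2dr\,\|g\|^2$. The bounded overlap of the sets $\Omega_{\alpha'}$ therefore gives $\|W\|_{L^2_{t,x}\to L^2_{t,x}}\les\mu$.

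Fix one value $T_0$ of $\bar T$ and write $W=W_1+W_2$ with $W_1(t)=\beta(t/T_0)W(t)$. Here $\beta\in C_c^\infty(0,\infty)$ equals $1$ on so large an interval that the kernel of $W_2(t)$ is $O(\mathcal R(t))$. Interpolation at fixed time and Young's inequality give
\[
\|W_2\|_{X'\to X}^{a/2}\les\int\mathcal R(t)^{2/n}dt\les\Big(\frac{P'r_{I'}}{Pr_I}\Big)^{1/n}(P'^2T_0)^{-1}.
\]
Both factors are bounded. The first is $O(\Lambda^{-1/n})$ for outer tiles. The second is $O(\tau'/\tau)=O(\Lambda^{-1/3})$ for inner tiles.

Writing $\beta$ as a Fourier integral shows that $W_1$ also has norm $O(\mu)$ on $L^2_{t,x}$. Its kernel is $O(\mathcal K)$, where we take the supremum of $\mathcal K$ over $r$ and $r'$. For $a=b$ we interpolate with the bound $L^1_{t,x}\to L^\infty_{t,x}$ and obtain from \eqref{Alow} and \eqref{Llow}
\[
\|W_1\|^{n+2}_{X'\to X}\les\mathcal K^2\mu^n\les(\mu/L)^{n-1}\les\Lambda^{-1/6}.
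\]
For $a=2$ we use instead that $W_1\colon L^2_tL^1_x\to L^2_tL^\infty_x$ has norm $O(T_0\mathcal K)$. This gives
\begin{equation}\label{endp}
\|W_1\|^n_{X'\to X}\les T_0^2\mathcal K^2\mu^{n-2}\les\sup_{r,r'}\frac{\bar T^2}{PP'\bar A\,L}\Big(\frac\mu L\Big)^{n-2}.
\end{equation}
For outer tiles the first quotient is bounded by \eqref{CS}. For inner tiles it is $O(L/\mu)$ by \eqref{Alow}. This proves \eqref{ao}, except for inner tiles when $(n,a)=(3,2)$.

\emph{Step (iv): The endpoint in dimension three.} Here we use \eqref{hyp2}. Let $\epsilon_1>0$ be a small constant. We subdivide the inner families into three types:
\begin{enumerate}
\item tiles with $\ell_\alpha N^2r_I^{-3}\ge\epsilon_1P^2$;
\item the remaining tiles with $\ell_\alpha f(r_I)\ge\epsilon_1P^2$;
\item all other tiles.
\end{enumerate}
We claim that tiles $\alpha'\prec\alpha$ of the same type satisfy
\begin{equation}\label{alt}
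P'^2/\ell'\les P^2/\ell\qquad\text{or}\qquad P\les P'.
\end{equation}
Then $PP'\bar A\gtrsim\tau$ by \eqref{Alow}, so the first quotient in \eqref{endp} is bounded and the proof is complete.

Let $r=r_I$ and $r'=r_{I'}$. For type (1), $P'^2/\ell'\les N^2r^{-3}\les P^2/\ell$. For type (2) put $s=\sqrt{rr'}$. Since $d(s)\approx\ell$, we have $f(s)\les P^2/\ell$, and hence
\[
\frac{P'^2}{\ell'}\,\frac{P^2}\ell\les f(r')f(r)\les f(s)^2\les\Big(\frac{P^2}\ell\Big)^2.
\]

For type (3) the centrifugal part of $Q'$ is negligible, so $\int_{r_0}^rf\approx P^2$ and $\int_{r_0}^{r'}f\approx P'^2$. As $\ell'f(r')\le\epsilon_1P'^2$, there is $s_0\in[r_0,r')$ with $f(s_0)>4K_1f(r')$. Put $s_1=r'$ and $s_{j+1}=s_j^2/s_0$. As long as $s_{j+1}\le r$, induction and \eqref{hyp2} give
\[
f(s_{j+1})\le K_1f(s_j)^2/f(s_0)\le f(s_j)/4.
\]
For $s_j\le r$ we have $s_{j+1}-s_j\les2^j\ell'$. So \eqref{hyp} yields $\int_{r'}^rf\les\ell'f(r')\le P'^2$. Thus $P\les P'$, which proves \eqref{alt}.
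\end{proof}

\subsection{The oscillatory part}

Let $\chi_0$ be a smooth even function supported in $[-2,2]$ and equal to $1$ on $[-1,1]$. Put $\chi_1(x)=\chi_0(x)-\chi_0(4x)$ for $x>0$ and $\chi_1(x)=0$ otherwise. Let $\zeta$ be smooth, with $\zeta=0$ on $(-\infty,1]$ and $\zeta=1$ on $[2,\infty)$. Define
\[
\Xi=\sum_{P\in2^{\mathbb Z}}\zeta(P\delta)\chi_1(Q/P^2).
\]
Then $\Xi=1$ where $Q\delta^2\ge8$, $\Xi=0$ where $Q\delta^2\le\frac14$, and $|\partial_r\Xi|\les1/\delta$.

\begin{theorem}\label{thm:osc}
We have $\|U[\Xi\phi]g\|_X\les\|g\|$.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:WKB}, on the support of $g$ we have $\Xi\phi=2\re\sum_P\zeta(P\delta)\,c\,m_P$, where $m_P$ is given by \eqref{model} with $\chi(x)=x^{-1/4}\chi_1(x)$. The operators $U[m]$ and $U[\bar m]$ have the same norm, so we may drop the real part. We split $c=c_\infty+e$.

On a tile $\alpha=(I,P)$ of level $i$ write $e(r)=e(r_I)+\int_I\id_{\{s<r\}}e'(s)ds$. Minkowski's inequality, Lemmas~\ref{lem:WKB} and \ref{lem:tile}, and \eqref{Gint} give
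\[
\|\id_IU[em_P]g\|_X\les\Big(2^{-i}+\int_IG_P\Big)\|\id_{\Omega_\alpha}g\|\les2^{-i}\|\id_{\Omega_\alpha}g\|.
\]
We sum within each level as in \eqref{level}, and then over $i$. This bounds the contribution of $e$.

The factor $c_\infty$ can be absorbed into $g$. Let $\tilde m_P$ be the model symbol with cutoff $x^{-1/2}\chi(x)$, and set
\[
v_P=r^{\frac{n-1}b}\zeta(P\delta)U[m_P]g,\qquad w_P=(\I P)^{-1}r^{\frac{n-1}b}\zeta(P\delta)U[\tilde m_P]g,
\]
extended by zero to $r\le0$. When $\partial_r$ falls on $\E^{\I S}$, it produces $\I P(Q/P^2)^{1/2}$. Otherwise it produces one of the factors
\[
r^{-1},\qquad P\zeta'(P\delta)\delta',\qquad f/P^2,\qquad N^2r^{-3}/P^2,
\]
possibly changing $\chi$ and replacing $g$ by $(\nu/N)^2g$. All four factors are $O(1/\ell(r,P))$. Hence on a tile $\alpha=(I,P)$ of level $i$,
\[
P|w_P|+P^{-1}|\partial_rv_P|+2^i|v_P-\partial_rw_P|\les r^{\frac{n-1}b}\sum|U_\alpha g|,
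\]
where the sum runs over a fixed finite set of choices of $\chi$ and $g$.

For fixed $(t,\omega)$ we apply Lemma~\ref{lem:LP} in the variable $r$ to finite sums of the $v_P$. We then take norms in $\omega$ and $t$. The square function is controlled by Theorem~\ref{thm:sq}. The remainder is controlled by \eqref{level}, since $\sum2^{-i}<\infty$. Fatou's lemma completes the proof.
\end{proof}

\subsection{The nonoscillatory part}

The next estimate and Theorem~\ref{thm:osc} together give \eqref{goal}, and hence Theorem~\ref{Main}.

\begin{theorem}\label{thm:non}
We have $\|U[(1-\Xi)\phi]g\|_X\les\|g\|$.
\end{theorem}

\begin{proof}
\emph{Step (i): Short intervals.} Let $I$ be an interval with left end $r_I$, where $|I|\approx1/P$ and $F(r_I)\les P^3$. In particular $|I|\les r_I$. For a fixed constant $C$ consider the symbol
\[
\id_I(r)P^{-1/2}\chi_0\big(Q(r_I)/(CP^2)\big)\eta(\nu/N),\qquad E\in\R.
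\]
The corresponding operator is bounded into $L^\infty_tL^2_x$ by Cauchy--Schwarz. The proof of Lemma~\ref{lem:ker} applies to it with $r=r'=r_I$. Indeed, all integrals over $[r',r]$ then vanish and positivity of $Q$ is not needed. This gives the kernel bound $|t|^{-n/2}$, so the operator is bounded into $X$ by Lemma~\ref{lem:KT}.

Now let $m$ be any symbol which, for $r\in I$, is supported in $|Q|\les P^2$. We write $m(r)$ as its mean over $I$ plus an integral of $\partial_sm(s)$ against a bounded kernel. Minkowski's inequality and Cauchy--Schwarz then give
\begin{equation}\label{short}
\|\id_IU[m]g\|_X^2\les\int_I\big(P^2\|m(s)g\|^2+\|\partial_sm(s)g\|^2\big)ds.
\end{equation}

\emph{Step (ii): Summation.} Write $(1-\Xi)\phi=\sum_{j\ge0}\phi_j$, where
\[
\phi_0=(1-\Xi)\chi_0(Q\delta^2/8)\phi,\qquad\phi_j=\chi_1(-4^{-j}Q\delta^2/8)\phi,\quad j\ge1.
\]
These cutoffs have $r$-derivative $O(1/\delta)$. Partition $(0,\infty)$ into intervals $J=[r_J,r_J+\epsilon\delta(r_J))$. Their doubles $J^*$ have bounded overlap. On $J^*$, both $\log\delta$ and $\delta(r_J)^2Q$ vary by $O(\epsilon)$.

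Put $P=2^j/\delta(r_J)$ and apply \eqref{short} to $2^j$ equal pieces of $J$. We get $\|\id_JU[\phi_j]g\|_X\les\|\mathcal E_{J,j}^{1/2}g\|$, where $\mathcal E_{J,j}(E,\nu)=0$ if $\phi_j$ vanishes on $J$, and otherwise
\[
\mathcal E_{J,j}(E,\nu)=\int_J(P^2\phi^2+\phi'^2)\,dr.
\]
In the latter case $J^*\subset\mathcal N$. Moreover $\phi''=w\phi$ on $J^*$, with $|w|\les\delta^{-2}$ if $j=0$ and $w\approx|Q_0|\approx P^2$ if $j\ge1$. Multiply this equation by $\xi^2\phi$, where $\xi$ is a cutoff adapted to $J\subset J^*$, and integrate by parts. This gives
\[
\mathcal E_{J,0}\les\int_{J^*}\delta^{-2}\phi^2,\qquad
\mathcal E_{J,j}\les\int_{J^*}\delta^{-2}\phi^2\les4^{-j}\int_{J^*}|Q_0|\phi^2,\quad j\ge1.
\]
By \eqref{Mink} and Lemma~\ref{lem:Hardy}, summation over $J$ gives $\|U[\phi_j]g\|_X\les2^{-j}\|g\|$. The only terms not covered are those with $j=0$ in the critical case for which $\delta>r/4$ somewhere on $J^*$.

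\emph{Step (iii): The critical angular momentum.} Each dyadic range $r\approx R$ contains boundedly many of these remaining intervals. For such a $J$, the function $\id_J\phi_0$ vanishes unless $E$ lies in a set $\Omega_J$ of measure $O(R^{-2})$. Lemma~\ref{lem:Hardy} and \eqref{ODE} give $|\phi_0|+R|\partial_r\phi_0|\les R^{1/2}$ on $J$.

Recall that now $n=2$, so $a>2$ and $\frac1{a'}=\frac12+\frac1b$. We represent $\phi_0$ as in Step (i) and use the Hausdorff--Young inequality in $t$. With $g^*$ the decreasing rearrangement of $g$, this yields
\[
\|\id_JU[\phi_0]g\|_X^2\les R^{4/b}\|\id_{\Omega_J}g\|_{L^{a'}}^2\les R^{-2}\Big(R^2\int_0^{R^{-2}}(g^*)^{a'}\Big)^{2/a'}.
\]
The sum over dyadic $R$ is $O(\|g\|^2)$ by Hardy's inequality in $L^{2/a'}$.
\end{proof}

\section{Reflection at a cliff}\label{sec:conv}

The obstruction behind Theorem~\ref{Conv} is that a slow wave is almost totally reflected by a steep downward step. This effect is known in physics as paradoxical confinement \cite{GGLT}. Below $\nu=\frac{n-2}2$, and constants depend only on $n$ and $a$. The best constant in \eqref{Str} does not change if we add a constant to $q$ or replace $q(r)$ by $R^2q(Rr)$.

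Let $2\le\beta\le4$, and let $V$ be continuous, nonincreasing and bounded below, with $|V|\le2$ on $[1,\beta]$. Consider $H_\nu$ with potential $V$. Let $E_0$ be its lowest eigenvalue on $(0,\beta)$ with a Dirichlet condition at $\beta$. A test function supported in $[1,2]$ shows that $|E_0|\le C_n$. For $\im z>0$ let $y$ be the solution of $H_\nu y=zy$ in $L^2(\beta,\infty)$ with $y(\beta)=1$, and let $m(z)=y'(\beta)$ be the Weyl function.

\begin{lemma}\label{lem:trap}
Let $\varepsilon>0$ be small. If $|m(E+\I\varepsilon)|\ge1/\varepsilon$ for some $E$ with $|E-E_0|\le\varepsilon$, then the best constant $C_*$ in \eqref{Str} for $V$ and radial data satisfies $C_*\gtrsim\varepsilon^{-1/a}$.
\end{lemma}

\begin{proof}
Let $z=E+\I\varepsilon$, and let $\varphi$ be the normalized eigenfunction for $E_0$. The differential equation on $[1,\beta]$ gives $|\varphi'(\beta)|\les1$. So $\gamma=\varphi'(\beta)/m(z)$ is $O(\varepsilon)$. Take a smooth $\xi$ which vanishes on $(0,1]$ and equals $1$ on $[\frac32,\infty)$. Put $w=\varphi+\gamma\xi$ on $(0,\beta)$ and $w=\gamma y$ on $(\beta,\infty)$.

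Then $w$ lies in the domain of $H_\nu$ and $\|w\|\ge\frac12$. The function $h=(H_\nu-z)w$ is supported in $(0,4]$ and has norm $O(\varepsilon)$. Since $w=\I\int_0^\infty\E^{\I t(z-H_\nu)}h\,dt$, the dual of \eqref{Str} and H\"older's inequality give
\[
1\les C_*\varepsilon^{-1/a'}\|h\|\les C_*\varepsilon^{1/a}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Conv}]
(i) By scaling we may take $r=1$. Let $D(s)=q(1)-q(s)$. Choose $\varepsilon$ so small that the conclusion of Lemma~\ref{lem:trap} contradicts the hypothesis. Then choose $\rho=2/j$, $j\in\mathbb N$, much smaller than $\varepsilon^3$. We show that $D(4)\le\rho^{-2j}D(2)$.

Otherwise $D(\beta+\rho)>\rho^{-2}D(\beta)$ for some $\beta\in[2,4]$. Multiplying $q$ by a constant, we may assume $D(\beta+\rho)=\rho^{-2}$. Then Lemma~\ref{lem:trap} applies to $V=-cD$ for every $c\in[1,2]$.

Since $D$ is bounded and nonnegative on $(\beta,\infty)$, the Weyl function $m(z,c)$ extends analytically to $\im c\ge0$. Integration by parts gives
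\[
m(z,c)=\int_\beta^\infty\Big(\Big(z+cD-\frac{\nu^2-1/4}{r^2}\Big)|y|^2-|y'|^2\Big)dr.
\]
In particular $\im m\ge0$. Put $\mathcal E=\int_\beta^\infty(|y'|^2+D|y|^2)$. As $D\ge\rho^{-2}$ beyond $\beta+\rho$, we have $\|y\|^2\les\rho^2\mathcal E$ and $1=|y(\beta)|^2\les\rho\mathcal E$. Hence $|m(z,-1+\I)|\gtrsim1/\rho$ for $|z|\les1$.

The function $c\mapsto-\im(m(z,c)+\I)^{-1}$ is bounded and harmonic, and it dominates $|m+\I|^{-2}$. Poisson's formula at $c=-1+\I$ therefore gives
\[
\int_{|E|\le C_n+1}\int_1^2|m(E+\I\varepsilon,c)+\I|^{-2}\,dc\,dE\les\rho.
\]
So for some $c\in[1,2]$, every interval of length $\varepsilon$ in this range contains an $E$ with $|m(E+\I\varepsilon,c)|\ge1/\varepsilon$. This contradicts the choice of $\varepsilon$.

(ii) Let $\xi$ be smooth and nonincreasing, with $\xi=1$ on $(-\infty,0]$ and $\xi=0$ on $[1,\infty)$. Put
\[
q(r)=\sum_{j\ge1}jR_j^{-2}\,\xi\big(j(r/R_j-2)\big),\qquad R_{j+1}\ge3R_j.
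\]
If $R_j$ is large, the $j$-th term is at most $2^{-j}\varrho(r)r^{-2}$. After scaling by $R_j$ and subtracting a constant, the potential vanishes on $[1,2]$ and equals $-j$ on $[2+1/j,R_{j+1}/R_j]$. Take $\beta=2$ and $z=E_0+2\I/\sqrt j$, and note that $E_0$ depends only on $R_1,\dots,R_j$.

Suppose first that the lower plateau extends to infinity. Then the Weyl solution there is a multiple of $\sqrt rH^{(1)}_\nu(r\sqrt{z+j})$, with logarithmic derivative $\I\sqrt j+O(1)$. By the Riccati equation, this changes by $O(1)$ across $[2,2+1/j]$. So $m(z)=\I\sqrt j+O(1)$.

The Weyl disks of this comparison problem shrink to a point. Hence, for large $j$, we can choose $R_{j+1}$ so large that $|m(z)|\ge\sqrt j/2$ however the potential is continued. Lemma~\ref{lem:trap} gives $C_*\gtrsim j^{1/(2a)}$ for all large $j$, so $C_*=\infty$.
\end{proof}

\appendix

\section{The Keel--Tao theorem and square functions}

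\begin{lemma}[\cite{KT}]\label{lem:KT}
Let $U(t)$, $t\in\R$, be uniformly bounded operators from a Hilbert space to $L^2$ of a measure space, with $\|U(t)U(s)^*\|_{L^1\to L^\infty}\les|t-s|^{-n/2}$. Then $\|U(t)g\|_{L^a_tL^b}\les\|g\|$ for every admissible pair $(a,b)$.
\end{lemma}

The next lemma is the Littlewood--Paley inequality on the sphere (see, e.g., \cite[Section 2]{BGT}).

\begin{lemma}\label{lem:LPS}
There are multipliers $\beta_N(\nu)$, $N=1,2,4,\dots$, with values in $[0,1]$ and supported in $[N/2,2N]$, such that for $2\le b<\infty$
\[
\|u\|_{L^b(S^{n-1})}^2\les\|\Pi_0u\|_{L^b(S^{n-1})}^2+\sum_N\|\beta_Nu\|_{L^b(S^{n-1})}^2.
\]
The first term on the right occurs only for $n=2$.
\end{lemma}

\begin{lemma}\label{lem:LP}
Let $1<b<\infty$, and let $v_P,w_P\in W^{1,b}(\R)$ for finitely many $P\in2^{\mathbb Z}$. Then
\[
\Big\|\sum v_P\Big\|_b\les\Big\|\Big(\sum\big(P^2|w_P|^2+P^{-2}|v_P'|^2\big)\Big)^{1/2}\Big\|_b+\Big\|\sum|v_P-w_P'|\Big\|_b.
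\]
\end{lemma}

\begin{proof}
With $R_P=(1-P^{-2}\partial^2)^{-1}$ we have
\[
v_P=P^{-1}\partial R_P(Pw_P-P^{-1}v_P')+R_P(v_P-w_P').
\]
The sums $\sum\pm P^{-1}\partial R_P$ are Mikhlin multipliers, uniformly in the signs. So the first terms are handled by Khinchin's inequality and duality. Since $R_P$ is convolution with $\frac P2\E^{-P|x|}$, the second terms are handled by duality and the maximal theorem in $L^{b'}$.
\end{proof}

\section{Zonal harmonics}

For $\nu>0$, the kernel of $\Pi_\nu$ at two points at angle $\theta\le1$ can be written as
\begin{equation}\label{zonal}
\sum_\pm\E^{\pm\I\nu\theta}z_\pm(\nu,\theta),\qquad|\partial_\nu^jz_\pm(\nu,\theta)|\les_j\nu^{n-2-j}(1+\nu\theta)^{-\frac{n-2}2},
\end{equation}
where $z_\pm$ are defined for all real $\nu\ge\frac14$. For $n=2$ the kernel is $\pi^{-1}\cos\nu\theta$. For $n\ge3$, the Dirichlet--Mehler formula \cite[(18.10.1)]{DLMF} expresses it as
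\[
d_n(\nu)\int_{-1}^1\E^{\I\nu\theta s}(1-s^2)^{\frac{n-4}2}w(\theta,s)\,ds.
\]
Here $w$ is smooth, and $d_n$ is the polynomial of degree $n-2$ which gives the rank of $\Pi_\nu$. The two endpoints of the integral yield \eqref{zonal}. The polynomial $d_n$ vanishes at the positive points of $\frac{n-2}2-\mathbb N$. So the sums over $\nu$ in Lemma~\ref{lem:ker} may be extended over the full lattice $\frac{n-2}2+\mathbb Z$, as Poisson summation requires.

\end{document}
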